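\documentclass[11pt,a4paper]{article}
\pdfoutput=1
\usepackage[T1]{fontenc}
\usepackage{jcappub}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\de}{\partial}
\newcommand{\Lie}{{\cal L}}
\newcommand{\hd}{\hat\delta}

\title{\boldmath Classification of Local Conserved Currents in Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The current $\zeta_\mu$ of Langlois and Vernizzi is conserved along the flow of a barotropic fluid at all scales. Matarrese, Pilo and Rollo showed, however, that it just records the density on the initial hyper-surface from which e-folds are counted. We ask whether any other current can avoid this. In full General Relativity, we classify the currents dragged by the flow that are built locally from the metric, the matter fields and any finite number of derivatives. For a barotropic fluid, for dust and for a scalar field, every such covector vanishes and every such scalar is constant. For a generic flow of a non-barotropic fluid the only covectors are $F_1(s,q)\,\de_\mu s+F_2(s,q)\,\de_\mu q$, where $s$ is the entropy per particle and $q$ the potential vorticity. Thus no local, exactly conserved current reproduces the $\Delta N$ formula. This holds even for dust, where linear theory does provide a local quantity conserved at all scales. We also show that a conserved linear scalar perturbation must be non-local on the scale of the sound horizon, and that $\zeta_\mu$ saturates this bound.}

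\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{intro}
The comparison of inflationary models with the Cosmic Microwave Background~\cite{Planck} relies on a conservation law. The curvature perturbation $\zeta$ of an adiabatic mode stays constant outside the horizon, and so carries information across epochs whose physics is poorly known. Beyond linear order $\zeta$ is usually computed with the $\Delta N$ formalism~\cite{SB,SS,LMS}. This is the leading term of a gradient expansion, and its corrections are still being studied~\cite{APT,Ahmadi}.

An exact conservation law would make such corrections unnecessary. Langlois and Vernizzi~\cite{LV1,LV2} found a covector $\zeta_\mu$ whose Lie derivative along the flow of a barotropic fluid vanishes at all scales, and it was matched to the $\Delta N$ formula in~\cite{SWY,Naruko}. Matarrese, Pilo and Rollo~\cite{MPR} then computed $\zeta_\mu$ exactly for an irrotational barotropic fluid. They found that it depends only on the density on the initial hyper-surface ${\cal S}_0$ used to define the number of e-folds, and concluded that the two formalisms are not fully equivalent. The difference between $\zeta_\mu$ and the curvature perturbation has come up again in the discussion of large-scale white noise~\cite{Hu}.

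The argument of~\cite{MPR} concerns one particular current. It leaves open whether a better one exists, perhaps containing the shear, the Weyl tensor and their derivatives, which is exactly conserved and makes no reference to ${\cal S}_0$. For dust, linear theory even suggests that it does: the suitably rescaled curvature of the comoving slices is local and is conserved at all scales~\cite{DB,Zimdahl,DPS}. In this paper we settle the question by classifying the local conserved currents, with no expansion in the amplitude or in gradients and with no bound on the number of derivatives. We allow for vorticity and for non-barotropic equations of state.

The closest classifications that we know concern Newtonian fluids without gravity. Anco and Webb~\cite{AW} determined the advected invariants of lowest order and the hierarchies that they generate. Shevyakov~\cite{Shev} proved that incompressible Euler flow has no non-constant advected scalar of any finite order. Our method is different and combines two known tools. One is relativistic Lagrangian perturbation theory~\cite{FS}. The other comes from control theory, where an ideal fluid is steered by harmonic potential flows~\cite{Coron,GH}, the reference solution is changed to gain controllability~\cite{Coron}, and the set of controls is enlarged by Lie brackets~\cite{AS}. Here the change of reference solution is produced by a gravitational wave.

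The paper is organized as follows. Section~\ref{efolds} gives $\zeta_\mu$ for a general perfect fluid and defines local conserved currents. In Section~\ref{pert} we study perturbations of an arbitrary exact solution near one world-line, and in Section~\ref{class} we use them to obtain the classification. Section~\ref{DN} contains the consequences for the $\Delta N$ formula and the bound on non-locality. Scalar fields are treated in Section~\ref{scalar}, and we conclude in Section~\ref{concl}. Two existence results are proved in the Appendices.

\section{The number of e-folds and the matter data}
\label{efolds}
We use the signature $(-+++)$, set $8\pi G=1$ and allow for a cosmological constant $\Lambda$. A perfect fluid has 4-velocity $u^\mu$, number density $n>0$ and entropy per particle $s$. Its energy density $\rho(n,s)$ is assumed analytic, and
\be
d\rho=w\,dn+nT\,ds\,,\qquad w=\frac{\rho+p}{n}>0\,,\qquad c_s^2=\left(\frac{\de p}{\de\rho}\right)_s\,.
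\label{first}
\ee
A dot stands for $u^\mu\nabla_\mu$, $i_u$ is the contraction with $u^\mu$, and $P_{\mu\nu}=g_{\mu\nu}+u_\mu u_\nu$. With $\pi_\mu=w\,u_\mu$ and the vorticity 2-form $\Omega=d\pi$, the field equations are (see e.g.~\cite{Gourg})
\be
G_{\mu\nu}+\Lambda g_{\mu\nu}=T_{\mu\nu}\,,\qquad \nabla_\mu(nu^\mu)=0\,,\qquad \dot s=0\,,\qquad i_u\Omega=T\,ds\,.
\label{eom}
\ee
We consider three kinds of fluid:
\begin{itemize}
\item \emph{barotropic}: $\rho=\rho(n)$ and $c_s^2>0$;
\item \emph{dust}: $\rho=n$;
\item \emph{non-barotropic}: $c_s^2>0$ and $(\de p/\de s)_\rho\neq0$.
\end{itemize}
In the first two cases $s$ and $T$ are dropped from all formulae.

We call a covariant tensor $Z$ \emph{frozen} if it is orthogonal to $u^\mu$ in every index and $\Lie_uZ=0$. In comoving coordinates $(t,x^i)$, where $u\propto\de_t$, a frozen tensor has only spatial components and they do not depend on $t$. In particular $\Lie_{fu}Z=0$ for any function $f$.

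Eqs.~(\ref{eom}) provide some frozen tensors. The particle number 3-form $\nu=n\,i_u{\rm vol}$ is always frozen. So is $\Omega$ for a barotropic fluid or dust. For a non-barotropic fluid $s$ is frozen, and so is the potential vorticity $q$~\cite{Katz}, defined by
\be
\Omega\wedge ds=q\,\nu\,,
\ee
because both 3-forms are closed and annihilated by $i_u$. We refer to $(\nu,\Omega)$ in the first two cases, and to $(\nu,s,q)$ in the third, as the \emph{matter data}.

The local number of e-folds is ${\cal N}=\frac13\int\theta\,d\tau$, where $\theta=\nabla_\mu u^\mu$ and the integral runs along the world-line from ${\cal S}_0$. Since $\theta=-\dot n/n$, we have ${\cal N}=\frac13\ln(n_0/n)$, where $n_0$ is the density at the point where the world-line meets ${\cal S}_0$. By (\ref{first}), the current of~\cite{LV1,LV2} is
\be
\zeta_\mu=\de_\mu{\cal N}+\frac{\de_\mu\rho}{3(\rho+p)}=\frac13\,\de_\mu\ln n_0+\frac{T}{3w}\,\de_\mu s\,.
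\label{zeta}
\ee
For a barotropic fluid this is the formula of~\cite{MPR}. The general case is an immediate consequence of the conservation of particle number, which was used for the same purpose in~\cite{LW,LV2}. The first term on the right is frozen, but it is defined through the past of the world-line.

We call a tensor $Z$ \emph{local} if its components are smooth functions of the fields $(g_{\mu\nu},u^\mu,n,s)$ and of their derivatives up to some finite order $k$ at the same point, and if it transforms covariantly under orientation-preserving changes of coordinates. It needs to be defined only on an open, coordinate-independent set of values of these derivatives, so that denominators such as $\theta$ are allowed. A local tensor is \emph{conserved} if it is frozen on every smooth local solution of (\ref{eom}) on which it is defined. Conservation is thus meant in the sense of~\cite{LV1}, and not as the vanishing of a divergence.

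For a barotropic fluid or dust one may ask for less, namely that $Z$ be frozen only on the irrotational solutions, $\Omega=0$. Everything below holds in this setting too, with ``solution'' read as ``irrotational solution''.

\section{Perturbations at Fixed Matter Data}
\label{pert}
Our aim is to show that a conserved local tensor cannot change unless the matter data do. Take any smooth exact solution as the background; it need not be close to a Friedmann-Lema\^itre-Robertson-Walker (FLRW) universe. We describe a perturbation by
\be
Y=(h_{\mu\nu},\,\xi^\mu,\,\alpha,\,\chi)\,,
\ee
where $h_{\mu\nu}=\delta g_{\mu\nu}$, the displacement $\xi^\mu$ is orthogonal to $u^\mu$, and $\alpha$, $\chi$ are scalars. The field $\chi$ is present only in the non-barotropic case. Let $\hd=\delta+\Lie_\xi$ be the Lagrangian variation~\cite{FS}, and write $H_{\mu\nu}=\hd g_{\mu\nu}$ and $H_{uu}=H_{\mu\nu}u^\mu u^\nu=h_{uu}-2\,\dot u\cdot\xi$. We define $\delta u^\mu$ and $\delta s$ by
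\be
\hd u^\mu=\tfrac12H_{uu}\,u^\mu\,,\qquad \hd s=0\,,
\label{du}
\ee
which preserves $u^2=-1$ and $\dot s=0$. We then introduce the residuals
\be
\begin{split}
&A=\hd\pi-d\alpha-\chi\,ds\,,\qquad\quad\; B=\frac{\hd n}{n}+\tfrac12P^{\mu\nu}H_{\mu\nu}\,,\\
&C=\dot\chi-\hd T+\tfrac12T\,H_{uu}\,,\qquad E_{\mu\nu}=\delta\left(G_{\mu\nu}+\Lambda g_{\mu\nu}-T_{\mu\nu}\right).
\end{split}
\label{res}
\ee
From (\ref{du}) one finds $\hd\nu=B\,\nu$. Since $\hd$ and $\delta$ agree on quantities that vanish on the background,
\be
\delta\left[\nabla_\mu(nu^\mu)\right]=n\dot B\,,\qquad \delta\left(i_u\Omega-T\,ds\right)=i_u\,dA+C\,ds\,.
\label{lin}
\ee
Hence $A=B=C=E=0$ implies all the linearized field equations. Moreover, the identity $\nabla^\mu T_{\mu\nu}=\pi_\nu\nabla_\mu(nu^\mu)+n\,(i_u\Omega-Tds)_\nu$ and the Bianchi identity give, for any $Y$,
\be
\nabla^\mu E_{\mu\nu}=-n\dot B\,\pi_\nu-n\left(i_u\,dA+C\,ds\right)_\nu\,.
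\label{bianchi}
\ee
It remains to specify $\delta n$. Varying $u\cdot\pi=-w$, and using $n\,\hd w=\hd p=\delta p-nw\,\dot u\cdot\xi$, we get
\be
A(u)=-\frac{\delta p}{n}+\tfrac12w\,h_{uu}-\dot\alpha\,.
\label{Au}
\ee
When $c_s^2>0$ we define $\delta n$ by $A(u)=0$. For dust we define it by $B=0$. We say that $Y$ is a \emph{solution} if all the residuals vanish.

Every deformation at fixed matter data is described in this way. Consider a smooth one-parameter family of exact solutions, written in common comoving coordinates in which the matter data do not depend on the parameter. Its derivative obeys (\ref{du}) and $B=E=0$ with $\xi=0$. For a barotropic fluid or dust $\delta\Omega=0$, so locally $\delta\pi=d\alpha$ and $A=0$.

In the non-barotropic case assume $ds\neq0$, and define $\chi$ by integrating $C=0$ along the flow. The closed 2-form $\omega=d(\delta\pi-\chi\,ds)$ has $i_u\omega=0$ by (\ref{lin}), and is therefore frozen. Also $\omega\wedge ds=\delta(q\nu)=0$. Applying the Poincar\'e lemma on the surfaces of constant $s$ in the space of the $x^i$, we can write $\omega=df\wedge ds$ with $f=f(x^i)$. The shift $\chi\to\chi+f$ keeps $C=0$ and makes $\delta\pi-\chi\,ds$ closed, so again $A=0$ for a suitable $\alpha$.

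Now fix a segment of one world-line. We call comoving coordinates \emph{adapted} if this world-line is $x^i=0$ and the metric on it is
\be
-dt^2+\gamma_{ij}(t)\,dx^idx^j\,.
\ee
This form is reached by a redefinition $t\to f(t)+f_i(t)x^i$. We take $Y$ to be a formal power series in $x^i$, with coefficients smooth in $t$. Convergence is irrelevant, because a local tensor sees only finitely many terms.

Let $Z$ be a conserved local tensor. We show in Appendix~\ref{exact} that the linearizations of $\Lie_uZ=0$ and $i_uZ=0$ hold at $x=0$ for every formal solution $Y$. Since $\hd u$ is parallel to $u$ and $Z$ is frozen, they read $\Lie_u\hd Z=0$ and $i_u\hd Z=0$. Therefore each spatial component
\be
J[Y]=\hd Z_{i_1\dots i_r}\big|_{x=0}
\label{J}
\ee
is independent of $t$. We will prove that $J$ vanishes.

Write $\xi=\xi^ie_i$, where $e_i=\de_i+u_i\,u$ and $u_i=O(x)$. Because $[u,e_i]$ is parallel to $u$, Eqs.~(\ref{du}) and (\ref{res}) give
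\be
\begin{split}
&A(e_i)=w\,g(e_i,e_j)\,\dot\xi^j+\xi^j\,\Omega(e_j,e_i)-e_i\alpha-\chi\,\de_is+w\,h(u,e_i)\,,\\
&B=P^{\mu\nu}\nabla_\mu\xi_\nu+\tfrac12P^{\mu\nu}h_{\mu\nu}+\frac{\hd n}{n}\,,
\end{split}
\label{expl}
\ee
where the $\xi^j$ are differentiated as scalars. When $c_s^2>0$ we also have
\be
\frac{\hd n}{n}=\frac1{c_s^2}\left(\tfrac12h_{uu}-\frac{\dot\alpha}{w}-\dot u\cdot\xi\right),\qquad
C=\dot\chi-\kappa\;\dot u\cdot\xi+(\text{terms in }\dot\alpha,\ h_{uu})\,,
\label{expl2}
\ee
with
\be
\kappa=T-\frac{n}{c_s^2}\left(\frac{\de T}{\de n}\right)_s=-\frac{1}{n\,c_s^2}\left(\frac{\de p}{\de s}\right)_\rho\,.
\ee
The last step uses $(\de p/\de s)_n=n^2(\de T/\de n)_s$. Thus $\kappa\neq0$ for a non-barotropic fluid.

We say that $Y$ has \emph{order} $m$ if
\be
\xi^i,\ \chi=O(x^m)\,,\qquad \alpha,\ h_{\mu\nu}=O(x^{m+1})\,.
\ee
Every $Y$ has order $-1$. The \emph{leading part} of $Y$ consists of the terms of exactly these degrees, polynomials of negative degree being zero. By (\ref{Au}), (\ref{expl}) and (\ref{expl2}), if $Y$ has order $m$ then
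\be
A(e_i),\ C=O(x^m)\,,\qquad A(u)=O(x^{m+1})\,,\qquad B,\ E_{\mu\nu}=O(x^{m-1})\,.
\label{ord}
\ee
The lowest terms in (\ref{ord}) involve only the leading part. Setting them to zero gives the \emph{reduced equations}. For $c_s^2>0$ they are
\be
w\,\gamma_{ij}\dot\xi^j=\de_i\alpha+\chi\,\de_is-\xi^j\Omega_{ji}\,,\qquad \dot\chi=\kappa\,\dot u_i\,\xi^i\,,\qquad \de_i\xi^i=0\,,\qquad {\cal G}(h)=0\,,
\label{redf}
\ee
and for dust
\be
\gamma_{ij}\dot\xi^j=\de_i\alpha-\xi^j\Omega_{ji}\,,\qquad \dot\alpha=\tfrac12h_{00}\,,\qquad {\cal G}(h)_{\mu\nu}=-\rho\,u_\mu u_\nu\,\de_i\xi^i\,.
\label{redd}
\ee
All background coefficients are evaluated at $x=0$. The operator ${\cal G}$ is the linearized Einstein tensor of the flat metric $-dt^2+\gamma_{ij}dx^idx^j$, with $\gamma_{ij}$ held fixed and all time derivatives dropped. Conversely, we prove in Appendix~\ref{formal} that \emph{every solution of the reduced equations is the leading part of a formal solution}.

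The reduced equations are ordinary differential equations on a finite-dimensional space $V$ of homogeneous polynomials,
\be
\dot y=M(t)\,y+b(t)\,.
\label{ode}
\ee
To see this, let $\nabla^2=\gamma^{ij}\de_i\de_j$, and let $U$ denote a homogeneous polynomial of degree $m+1$ with $\nabla^2U=0$.

For $c_s^2>0$ we take $y=(\xi,\chi)$ with $\de_i\xi^i=0$. The divergence of the first equation in (\ref{redf}) determines $\alpha$ in terms of $y$, up to a harmonic polynomial. This polynomial and $h\in\ker{\cal G}$ are free functions of time, and $b(t)$ is an arbitrary smooth curve in $W(\gamma(t))$, where
\be
W(\gamma)=\left\{(\gamma^{ij}\de_jU,\,0)\right\}\,.
\label{Wf}
\ee
For dust we take $y=(\xi,\alpha)$. The last equation in (\ref{redd}) determines $h$ in terms of $y$, up to a free element of $\ker{\cal G}$. This kernel contains the tidal fields $h_{00}=2U$, $h_{0i}=0$, $h_{ij}=2U\gamma_{ij}$. So $b(t)$ can be any smooth curve in $W(\gamma(t))$, where now
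\be
W(\gamma)=\left\{(0,\,U)\right\}\,.
\label{Wd}
\ee
In both cases, with the right inverses of $\nabla^2$ and ${\cal G}$ fixed in Appendix~\ref{formal}, $M$ is a smooth function of the values of $\gamma_{ij}$, $n$, $s$, $\de_is$, $\dot u_i$ and $\Omega_{ij}$ on the world-line. The free functions represent the influence of the surroundings on the fluid element.

\section{Non-perturbative Classification}
\label{class}
We prove by descending induction on $m$ that $J=0$ on all formal solutions of order $m$. The statement is meant for all backgrounds on which $Z$ is defined, all world-line segments and all adapted coordinates. It holds for $m\geq k+2$, since then the variations of all the fields are $O(x^{k+1})$ and $\xi=O(x^2)$.

Assume it for $m+1$. On solutions of order $m$, $J$ then depends only on the leading part, and so defines a linear functional on the solutions of the reduced equations. Since $J$ can be evaluated at any time, two reduced solutions that agree on some sub-interval have the same $J$.

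Let $\ell_{t_0}(y_0)$ be the value of $J$ on the reduced solution with vanishing free functions and $y(t_0)=y_0$. Given any reduced solution, cut off its free functions smoothly inside $(t_0-\epsilon,t_0+\epsilon)$, so that they vanish near $t_0$. Let $y_\epsilon$ be the resulting solution that agrees with $y$ for $t>t_0+\epsilon$. Then $J=\ell_{t_0}(y_\epsilon(t_0))$, and $y_\epsilon(t_0)\to y(t_0)$ as $\epsilon\to0$. Thus $J=\ell_t(y(t))$ for every reduced solution and every $t$. Comparing with (\ref{ode}),
\be
\dot\ell_t=-\ell_t\,M(t)\,,\qquad \ell_t\big(W(\gamma(t))\big)=0\,.
\label{adj}
\ee

On a given background these conditions can have non-zero solutions; dust on FLRW is an example. What rules them out is locality. As shown in Appendix~\ref{formal}, $\ell_{t_0}$ depends only on finitely many derivatives of the background at the point $(t_0,0)$. We can therefore change the background at a higher order without changing $\ell_{t_0}$.

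Set $t_0=0$ and let $L$ be large. In Appendix~\ref{exact} we add to the background a gravitational wave with polarization $\beta_{ij}$ that vanishes to order $L$ at the origin. The result is a new exact solution. In adapted coordinates it has the same derivatives at the origin up to order $L-1$, and
\be
\tilde\gamma_{ij}(t)=\gamma_{ij}(t)+t^L\beta_{ij}+O(t^{L+1})\,,\qquad \tilde M(t)=M(t)+O(t^L)\,.
\label{wave}
\ee
The available $\beta_{ij}$ span all the symmetric matrices that are traceless with respect to $\gamma(0)$. We have $\tilde\ell_0=\ell_0$, so the first of Eqs.~(\ref{adj}) gives
\be
\tilde\ell_t=\ell_t+O(t^{L+1})\,.
\label{late}
\ee
The functional $\ell_t$ thus reacts to the wave one order later than the metric does.

To use this, let $W(\gamma)\subset V$ be any family of subspaces which is covariant, meaning that $W(S^*\gamma)=S^*W(\gamma)$ for all invertible linear maps $S$ of the $x^i$. Suppose that $\ell_t$ annihilates $W(\gamma(t))$ on all backgrounds and at all times. By (\ref{wave}), $\tilde\gamma=S^*\gamma$ with
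\be
S(t)=1+\tfrac12t^LQ+O(t^{L+1})\,,\qquad Q=\gamma(0)^{-1}\beta\,.
\ee
For a smooth curve $b(t)\in W(\gamma(t))$ we have $S^*b\in W(\tilde\gamma)$, and (\ref{late}) gives
\be
0=\tilde\ell_t(S^*b)=\ell_t(b)+\tfrac12t^L\,\ell_0\big(\Lie_Q\,b(0)\big)+O(t^{L+1})\,,
\ee
where $\Lie_Q$ is the Lie derivative along $Q^i{}_jx^j\de_i$. The first term is zero, so $\ell_0(\Lie_Qb(0))=0$.

The background and the origin of time were arbitrary. Hence $\ell$ also annihilates the covariant family $W+\sum_Q\Lie_QW$, where $Q$ runs over the traceless matrices that are symmetric with respect to $\gamma$. We repeat the argument until the dimension stops growing. These matrices and their commutators span $\mathfrak{sl}(3)$. We conclude that \emph{if $\ell$ annihilates a covariant family, it annihilates the whole representation of $\mathfrak{sl}(3)$ that the family generates}.

We now need two standard facts (\cite{FH}, Section 13.2). The homogeneous polynomials of a given degree form an irreducible representation of $\mathfrak{sl}(3)$. So do the divergence-free homogeneous polynomial vector fields of a given degree.

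\emph{Barotropic fluid.} For $m=-1$ we have $V=0$. For $m\geq0$, $V$ is irreducible and the subspace (\ref{Wf}) is non-zero. Hence $\ell=0$.

\emph{Dust.} The family (\ref{Wd}) generates all the pairs $(0,\alpha)$, so $\ell_t(0,\alpha)=0$ at all times. Applying $\dot\ell=-\ell M$ to $(0,\alpha)$ gives $\ell_t(\gamma^{ij}\de_j\alpha,0)=0$ for every $\alpha$. For $m\geq0$ this covariant family contains non-zero divergence-free fields, so $\ell$ annihilates all the divergence-free fields. Any polynomial vector field is a divergence-free one plus a gradient, because $\nabla^2$ is onto. Hence $\ell=0$.

\emph{Non-barotropic fluid.} As in the barotropic case, $\ell_t(\xi,0)=0$. Applying $\dot\ell=-\ell M$ to $(\xi,0)$ gives $\kappa\,\ell_t(0,\dot u_i\xi^i)=0$. One component of a divergence-free field can be prescribed at will: given $\xi^1$, take $\xi^2=-\int_0^{x^2}\de_1\xi^1\,dx^2$ and $\xi^3=0$. So $\ell_t=0$ whenever $\dot u_i(t)\neq0$. By continuity $\ell_0=0$, unless the acceleration vanishes for all small $t$. In that case we add the sound wave of Appendix~\ref{exact}. It leaves $\ell_0$ unchanged and makes $\dot u_i\neq0$ for small $t\neq0$. Hence $\ell_0=0$ in all cases.

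This completes the induction, and $J=0$ on every solution $Y$. By the discussion in Section~\ref{pert}, $Z$ is therefore constant along any smooth family of exact solutions with fixed matter data.

One such family is obtained by relabelling the world-lines of a single solution, with the flow of a vector field $v=v^i(x)\de_i$ that preserves the matter data. By covariance,
\be
\Lie_vZ=0\qquad\text{for every symmetry $v$ of the matter data.}
\label{sym}
\ee

Consider first a barotropic fluid or dust. Where $\Omega\neq0$, Darboux's theorem gives labels with $\Omega=dx^1\wedge dx^2$, and $x^3$ can be chosen so that $\nu=dx^1\wedge dx^2\wedge dx^3$. On an open set where $\Omega=0$ we choose labels with the same $\nu$. In both cases the symmetries include the translations, the field $x^1\de_3$, and $\mathfrak{sl}(2)$ acting on $(x^1,x^2)$. The translations force the components of $Z$ to be constant. If $Z$ is a covector or a symmetric 2-tensor, $x^1\de_3$ removes the components with an index $3$, and $\mathfrak{sl}(2)$ removes the others. The two kinds of open set have a dense union, so by continuity the conclusion holds everywhere.

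For a non-barotropic fluid, where $ds\wedge dq\neq0$, we choose $x^1=s$, $x^2=q$ and again $\nu=dx^1\wedge dx^2\wedge dx^3$. The fields $\de_3$ and $x^1\de_3$ are symmetries. So the components of $Z$ depend only on $(s,q)$, and for a covector or a symmetric 2-tensor those with an index $3$ vanish. These labels can be chosen smoothly along any smooth family of solutions, and they make the matter data independent of the parameter. The functions of $(s,q)$ are therefore the same for the whole family.

To sum up, a conserved local tensor $Z$ with any finite number of derivatives has the following properties.
\begin{itemize}
\item Whatever its rank, $Z$ is unchanged by smooth deformations of the solution that fix the matter data (with $ds\neq0$ in the non-barotropic case).
\item For a barotropic fluid or dust, $Z$ is constant if it is a scalar, and $Z=0$ if it is a covector or a symmetric 2-tensor. This remains true if conservation is required only for irrotational flows.
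\item For a non-barotropic fluid, near any point where $ds\wedge dq\neq0$, the scalars and covectors are
\be
Z=F(s,q)\,,\qquad Z_\mu=F_1(s,q)\,\de_\mu s+F_2(s,q)\,\de_\mu q\,,
\label{main}
\ee
and the symmetric 2-tensors are the quadratic forms in $ds$ and $dq$ with coefficients depending on $(s,q)$. All these tensors are indeed local and conserved.
\end{itemize}

\section{\texorpdfstring{\boldmath $\Delta N$ Formula and Non-locality of $\zeta_\mu$}{Delta N Formula and Non-locality}}
\label{DN}
For an adiabatic mode, the $\Delta N$ formula gives a curvature perturbation that is constant in time on large scales and varies from one world-line to another. By Section~\ref{class}, neither its gradient nor its Laplacian is the large-scale limit of an exactly conserved local quantity. Passing to a non-barotropic equation of state does not help. The solutions with uniform $s$ are those of a barotropic fluid, so any conserved local covector defined on them vanishes there. The statement on symmetric tensors excludes in the same way a conserved local 3-metric, which would have carried the tensor modes as well.

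For a barotropic fluid, the dependence on ${\cal S}_0$ found in~\cite{MPR} thus cannot be removed. If some prescription for ${\cal S}_0$ made $\zeta_\mu$ a local covector, we would have $\zeta_\mu=0$, and by (\ref{zeta}) the density on ${\cal S}_0$ would be uniform.

The classification also characterizes $\zeta_\mu$. Two conserved currents of the form
\be
\de_\mu{\cal N}+(\text{a local covector})
\label{form}
\ee
differ by a conserved local covector. Hence \emph{$\zeta_\mu$ is the only conserved current of the form (\ref{form}) for a barotropic fluid or dust}. In particular, the comoving current ${\cal R}_\mu=\de_\mu{\cal N}+\frac13\theta\,u_\mu$ of~\cite{LV2} can be made conserved by local corrections only by turning it into $\zeta_\mu$.

Dust deserves a closer look, because linear theory gives the opposite answer. For irrotational dust the Ricci scalar of the comoving slices is local, and so is
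\be
K=n^{-2/3}\;{}^{(3)}\!R\,,\qquad {}^{(3)}\!R=2\rho+2\Lambda-\tfrac23\theta^2+\sigma_{\mu\nu}\sigma^{\mu\nu}\,,
\ee
where $\sigma_{\mu\nu}$ is the shear. The variation of the Ricci scalar along the flow, combined with the momentum constraint, gives the standard identity
\be
\dot K=-2\,n^{-2/3}\,\sigma^{\mu\nu}\;{}^{(3)}\!R_{\mu\nu}\,.
\label{Kdot}
\ee
Around a flat FLRW background with $\bar n=a^{-3}$ the right-hand side is of second order. Thus $K^{(1)}=-4\nabla^2{\cal R}$, with ${\cal R}$ the comoving curvature perturbation and $\nabla^2$ now the comoving Laplacian, is conserved at all scales~\cite{DB,Zimdahl,DPS}. Our result says that no local terms can make this law exact.

The failure can be seen already at second order. Let $\eta$ be the conformal time, ${\cal H}=a'/a$, and take the first-order perturbation to be a tensor mode, $g_{ij}=a^2(\delta_{ij}+D_{ij})$. Then $\sigma^i{}_j=D_{ij}'/2a$, ${}^{(3)}\!R^i{}_j=-\nabla^2D_{ij}/2a^2$ and $\nabla^2D_{ij}=D_{ij}''+2{\cal H}D_{ij}'$. Eq.~(\ref{Kdot}) becomes
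\be
\left(K-\tfrac14D_{ij}'D_{ij}'\right)'={\cal H}\,D_{ij}'D_{ij}'\,.
\ee
For $a\propto\eta^2$ we can take $D_{ij}=a^{-1}(\de_\eta-\eta^{-1})f_{ij}$, where $f_{ij}$ is a transverse traceless solution of the flat wave equation with compactly supported data. By Huygens' principle such a pulse passes a distant world-line in a finite time. Before and after the pulse, any local correction quadratic in the departure from FLRW vanishes there at second order. Yet $K$ has increased by $\int{\cal H}D_{ij}'D_{ij}'\,d\eta>0$.

Since a conserved quantity has to be non-local, one may ask how large a region it must involve. For linear scalar perturbations of a flat FLRW universe with a barotropic fluid there is a sharp answer. In the longitudinal gauge all the perturbations are local in the potential $\Phi$ and in $\Phi'$, and~\cite{MFB}
\be
\Phi''+3{\cal H}(1+c_s^2)\,\Phi'+\left[2{\cal H}'+(1+3c_s^2){\cal H}^2\right]\Phi=c_s^2\,\nabla^2\Phi\,.
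\label{Phi}
\ee
Let $I$ be a non-zero linear functional of the smooth solutions. Suppose that at each of two times $\eta_1<\eta_2$ it is given by a distribution acting on $(\Phi,\Phi')$, supported in $|x|\leq r_1$ and in $|x|\leq r_2$ respectively. We claim that
\be
r_1+r_2\;\geq\; r_s\equiv\int_{\eta_1}^{\eta_2}c_s\,d\eta\,.
\label{bound}
\ee

Use the time $\lambda=\int_{\eta_1}^\eta c_s\,d\eta$ and rescale $\Phi$ by a function of time, so that (\ref{Phi}) takes the form $\de_\lambda^2\varphi-\nabla^2\varphi+\mu(\lambda)\varphi=0$. The Wronskian of two solutions is conserved. Therefore
\be
I=\int d^3x\,\left(\Psi\,\de_\lambda\varphi-\varphi\,\de_\lambda\Psi\right)
\ee
for a distributional solution $\Psi$, whose Cauchy data at $\lambda=0$ and $\lambda=r_s$ are supported in the two balls. Suppose that $r_1+r_2<r_s$. After convolving with a narrow bump function and slightly enlarging the radii, we may take $\Psi$ smooth.

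Integrating $\Psi$ over the planes $\hat k\cdot x=z$ gives a solution $\psi(\lambda,z)$ of the same equation in one space dimension. By causality, in the strip $0\leq\lambda\leq r_s$ it vanishes for $z-\lambda\geq r_1$ and for $z+\lambda\geq r_2+r_s$. It thus vanishes on two adjacent sides of the characteristic rectangle
\be
r_2-r_s\leq z-\lambda\leq r_1\,,\qquad r_1\leq z+\lambda\leq r_2+r_s\,,
\ee
and by uniqueness for the Goursat problem it vanishes inside. Together with the mirror argument, this gives $\psi=0$ wherever $|z|\geq\max(r_1-\lambda,\;r_2-r_s+\lambda)$. For $r_1<\lambda<r_s-r_2$ this covers all $z$, so $\psi\equiv0$. Since $\hat k$ is arbitrary, $\Psi=0$. Letting the width of the bump go to zero we get $I=0$, a contradiction. This proves (\ref{bound}).

The bound is attained. For a flat initial slice at time $\eta_0$, the linear current is $\zeta^{(1)}_i=\de_i\zeta(\eta_0,x)$~\cite{MPR}, which is local in $(\Phi,\Phi')$ at $\eta_0$. By causality, its value at $x=0$ can be computed at time $\eta$ from the ball of radius $|\int_{\eta_0}^\eta c_s\,d\eta|$. For $\eta_1\leq\eta_0\leq\eta_2$ this gives equality in (\ref{bound}).

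\section{Scalar Field}
\label{scalar}
Consider a minimally coupled scalar with an analytic Lagrangian $p(X,\phi)$, where
\be
X=-\tfrac12\,\de_\mu\phi\,\de^\mu\phi>0\,,\qquad u_\mu=-\frac{\de_\mu\phi}{\sqrt{2X}}\,,\qquad p_X>0\,,\qquad p_X+2Xp_{XX}>0\,.
\ee
This includes a canonical inflaton with any analytic potential. Local tensors are now built from $g_{\mu\nu}$ and $\phi$.

In adapted coordinates, start from $h_{\mu\nu}=0$ and $\delta\phi=\frac12U_{ij}(t)\,x^ix^j$, where $\gamma^{ij}U_{ij}=0$ and $U_{ij}$ has compact support in $t$. The residuals of the linearized scalar and Einstein equations are $O(x)$. Suppose that at some stage both are $O(x^{j-2})$, with $j\geq3$. Adding terms of degree $j$ changes their lowest parts by $p_X\gamma^{il}\de_i\de_l\delta\phi$ and ${\cal G}(h)$ respectively. By the Bianchi identity $\nabla^\mu E_{\mu\nu}$ is proportional to the scalar residual, so the lowest part of $E_{\mu\nu}$ has zero spatial divergence. Both lowest parts can then be cancelled with the right inverses of Appendix~\ref{formal}. No integration in time is involved, and we obtain a formal solution that vanishes before and after the pulse.

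Define $\xi=\xi^ie_i$ by $\dot\xi^i=\delta u^i$, with $\xi=0$ before the pulse. Then $\hd u$ is parallel to $u$, so (\ref{J}) is again constant in time. It is zero before the pulse. Afterwards $\delta Z=0$, and therefore $\Lie_\xi Z=0$ at $x=0$, with
\be
\xi^i=Q^i{}_j\,x^j+O(x^2)\,,\qquad Q^i{}_j=-\int\frac{\gamma^{il}\,U_{lj}}{\sqrt{2X}}\,dt\,.
\ee
The matrices $Q$ that annihilate the frozen tensor $Z|_{x=0}$ form a Lie algebra. Concentrating the pulse near a time $t_0$, we see that this algebra contains all the traceless matrices symmetric with respect to $\gamma(t_0)$. It therefore contains $\mathfrak{sl}(3)$.

No non-zero covector or covariant 2-tensor is invariant under $\mathfrak{sl}(3)$. So all conserved local covectors and 2-tensors vanish. The gradient of a conserved local scalar is a conserved local covector, so such a scalar is constant.

\section{Conclusions}
\label{concl}
It was shown in~\cite{MPR} that the current $\zeta_\mu$ of a barotropic fluid is conserved because it stores initial data. We have shown that no local construction can replace it, whatever the number of derivatives. Our results are the following.
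\begin{itemize}
\item Barotropic fluids, dust and scalar fields coupled to gravity have no non-zero conserved local covector and no non-constant conserved local scalar. For generic non-barotropic flows the complete list is (\ref{main}), which involves only the entropy and the potential vorticity.
\item For a barotropic fluid or dust, $\zeta_\mu$ is the only conserved current that differs from $\de_\mu{\cal N}$ by local terms.
\item The conservation at all scales of the spatial curvature of dust is a feature of linear theory, and has no exact local extension.
\item Conserved linear scalar perturbations of a barotropic fluid obey the bound (\ref{bound}), which $\zeta_\mu$ saturates.
\end{itemize}
The classification assumes an analytic equation of state and conservation on all solutions, or on all irrotational ones. It says nothing about restricted classes, such as spherically symmetric dust, and it does not affect the approximate conservation of $\zeta$ outside the horizon. It shows that the gradient corrections to that law cannot be absorbed by any local redefinition of finite order.

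\appendix
\section{Exact solutions with prescribed derivatives}
\label{exact}
\subsection{Existence}
Write $O_j$ for a quantity that vanishes to order $j$ at the origin in all four coordinates. We use $(g_{\mu\nu},u^i/u^0,n,s)$ as independent fields, and take $L\geq2$. We need the following consequence of the Cauchy-Kovalevskaya theorem.

\emph{Suppose that an analytic configuration satisfies the Einstein equations up to $O_{L-1}$ and the fluid equations up to $O_L$. Then near the origin there is an exact analytic solution that differs from it by $O_{L+1}$. For a barotropic fluid or dust with $\Omega=O_L$, this solution can be taken irrotational. If the configuration depends analytically on a parameter $\epsilon$ and the hypotheses hold modulo $\epsilon^2$, the exact solution is analytic in $\epsilon$ and the estimate holds modulo $\epsilon^2$.}

Take an analytic slice through the origin, orthogonal to $u^\mu$ there at $\epsilon=0$, and use Gaussian normal coordinates based on it. The data on the slice are the metric $\bar g_{ab}$, the combination $\Pi^{ab}=K^{ab}-K^c{}_c\,\bar g^{ab}$ of the extrinsic curvature, and $(n,s,\pi_a)$. In the irrotational case we first replace $\pi_a$ by $\de_a\int_0^1x^b\pi_b(\tau x)\,d\tau$, which differs from it by $O_{L+1}$.

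To solve the constraints, replace $\bar g_{ab}$ by $e^{2f}\bar g_{ab}$ and regard $f$ and $\Pi^{1a}$ as unknowns, keeping the other data fixed. The Hamiltonian constraint can be solved for $\de_1^2f$, and the momentum constraints for $\de_1\Pi^{1a}$. This is a Cauchy-Kovalevskaya system in $x^1$. We solve it with $f=\de_1f=0$ and the given $\Pi^{1a}$ on $x^1=0$.

The spatial Ricci equations and the fluid equations form a Cauchy-Kovalevskaya system in Gaussian time, of second order in the metric and of first order in the fluid. We solve it with the corrected data. The Bianchi identity propagates the constraints, as in Section 10.2 of~\cite{Wald}. In the irrotational case $\Omega$ is frozen and its pull-back to the slice is zero, so $\Omega=0$.

In both systems, the Taylor coefficients of degree at most $L$ are fixed recursively by the data, by the second-order equations up to degree $L-2$, and by the fluid equations up to degree $L-1$. Here $\Pi^{ab}$ counts as a first derivative of the metric, so that the momentum constraints count as second-order equations. The original configuration obeys the same recursion by hypothesis. The two therefore differ by $O_{L+1}$. The solutions depend analytically on parameters, and the recursion can be read modulo $\epsilon^2$, which gives the last assertion.

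The same proof applies to a scalar field whose equation holds up to $O_{L-1}$, since $p_X+2Xp_{XX}\neq0$.

\subsection{Linearization of a conservation law}
Let a formal solution of the linearized equations be given, and choose any point of the world-line as the origin. Add $\epsilon$ times the perturbation to the background and truncate the Taylor series at degree $L\geq k+2$. The hypotheses above hold modulo $\epsilon^2$. In the irrotational case this uses $\delta\Omega=dA=0$. We obtain a family of exact solutions, on which $\Lie_uZ=0$ and $i_uZ=0$. These expressions contain at most $k+1$ derivatives. Differentiating them in $\epsilon$ at the origin gives their linearizations on the given formal solution.

\subsection{Gravitational and sound waves}
Use adapted coordinates and, by a linear change of the $x^i$ that is undone at the end, set $\gamma_{ij}(0)=\delta_{ij}$. To the Taylor polynomial of degree $L$ of the background, add
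\be
\delta g_{ij}=\beta_{ij}\,(t-\hat k\cdot x)^L\,,\qquad |\hat k|=1\,,\qquad \beta_{ij}\hat k^j=0\,,\qquad \beta_{ii}=0\,.
\ee
As $\hat k$ varies, these $\beta_{ij}$ span the symmetric traceless matrices. The added term solves the linearized vacuum equations in flat space, so the Einstein equations still hold up to $O_{L-1}$. It leaves $u^\mu$, $u_\mu$, $n$ and $s$ unchanged, and it changes $\sqrt{-g}$ by $O_{L+1}$. So $\Omega$ is unchanged and the fluid equations still hold up to $O_L$. There is then an exact solution that agrees with this configuration up to $O_{L+1}$.

Its $u^\mu$ and $u_\mu$ differ from those of the background by $O_{L+1}$. Transporting the labels $x^i$ from $t=0$ along the new flow changes them by $O_{L+2}$. The redefinition of $t$ that makes the coordinates adapted is also $O_{L+2}$. These changes affect tensor components only at $O_{L+1}$. Thus $\tilde\gamma$ is as in (\ref{wave}), while $n$, $s$ and $\pi_\mu$ change by $O_{L+1}$. On the world-line $\de_is$, $\Omega_{ij}$ and $\dot u_i=-\de_ip/(nw)$ therefore change by $O(t^L)$. This gives the estimate for $\tilde M$.

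For the sound wave, add instead
\be
\delta n=n\,(x^1-c_st)^L\,,\qquad \delta(u^1/u^0)=c_s\,(x^1-c_st)^L\,,
\ee
with $n$ and $c_s$ evaluated at the origin. This solves the acoustic equations with constant coefficients, so the hypotheses hold again. Passing to adapted coordinates for the new exact solution changes the fields by $O_L$. Their derivatives at the origin are therefore unchanged up to order $L-1$. On the world-line $\dot u_1$ changes by $-L\,c_s^2(-c_st)^{L-1}+O(t^L)$, as required in Section~\ref{class}.

\section{Formal solutions along a world-line}
\label{formal}
\subsection{Right inverses}
First let $\gamma_{ij}=\delta_{ij}$. The Laplacian maps the homogeneous polynomials of degree $d+2$ onto those of degree $d$. We fix a linear right inverse $\nabla^{-2}$.

Let $\Sigma_{\mu\nu}$ be symmetric and homogeneous of degree $d$ in $x$, with $\de_i\Sigma_{i\nu}=0$. By the Poincar\'e lemma and the Beltrami representation of a divergence-free symmetric tensor on a ball~\cite{Gurtin},
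\be
\Sigma_{0i}=\epsilon_{ijl}\,\de_ja_l\,,\qquad \Sigma_{ij}=\epsilon_{iab}\,\epsilon_{jcd}\,\de_a\de_c\,a_{bd}\,,
\ee
with $a_{bd}$ symmetric. Keeping the Taylor terms of the right degree, we can take the potentials to be homogeneous polynomials depending linearly on $\Sigma$. Define the trace-reversed perturbation by
\be
\bar h_{00}=-2\nabla^{-2}\Sigma_{00}\,,\qquad \bar h_{0i}=-2\epsilon_{ijl}\,\de_j\nabla^{-2}a_l\,,\qquad \bar h_{ij}=-2\epsilon_{iab}\,\epsilon_{jcd}\,\de_a\de_c\nabla^{-2}a_{bd}\,.
\ee
Then $\de_i\bar h_{i\nu}=0$, and so ${\cal G}(h)=-\frac12\nabla^2\bar h=\Sigma$.

For general $\gamma$ we change variables with the matrix $\gamma^{1/2}$. This gives right inverses of $\nabla^2$, and of ${\cal G}$ on sources with zero spatial divergence. They act at each time separately and depend smoothly on $\gamma$.

\subsection{Recursion}
Take a solution of the reduced equations of order $m$ as a first approximation to $Y$. Its residuals satisfy (\ref{ord}) with $m$ replaced by $m+1$. Suppose in general that they satisfy (\ref{ord}) with $m$ replaced by some $j>m$. We cancel their lowest terms by adding a homogeneous correction of order $j$. This correction has to solve (\ref{redf}) or (\ref{redd}) with given sources.

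The source of the Einstein equation is admissible. Indeed $u$ is tangent to the lines of constant $x$, so $\dot B=O(x^{j-1})$ and $i_u\,dA=\Lie_uA-d[A(u)]=O(x^j)$. By (\ref{bianchi}), $\nabla^\mu E_{\mu\nu}=O(x^{j-1})$. The vanishing of its terms of degree $j-2$ says that the part of $E_{\mu\nu}$ of degree $j-1$ obeys $\gamma^{il}\de_iE_{l\nu}=0$.

For $c_s^2>0$ we obtain $h$ from the right inverse of ${\cal G}$. The divergence $\de_i\xi^i$ is now a prescribed function. We impose this condition at $t_0$ and preserve it in time by solving a Poisson equation for $\alpha$. What remains is a linear ordinary differential equation for $(\xi,\chi)$.

For dust, the term $\rho\,u_\mu u_\nu\,\de_i\xi^i$ has only a $00$ component and is itself an admissible source. The right inverse of ${\cal G}$ expresses $h$ through $\xi$, and what remains is a linear ordinary differential equation for $(\xi,\alpha)$.

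In both cases the correction exists on the whole time interval. Iterating in $j$ gives a formal solution with the prescribed leading part.

Finally, choose the initial values of the corrections at $t_0$ by a fixed linear rule, and start from the reduced solution with vanishing free functions and $y(t_0)=y_0$. At each step, any finite number of time derivatives of the new terms at $t_0$ is determined by $y_0$ and by finitely many derivatives of the background at $(t_0,0)$. Only the steps $j\leq k+1$ contribute to $J$. Hence $\ell_{t_0}$ depends on finitely many derivatives of the background at that point, their number being bounded in terms of $k$.

\begin{thebibliography}{99}
\bibitem{Planck} Planck Collaboration, \emph{Planck 2018 results. X. Constraints on inflation}, Astron. Astrophys. 641 (2020) A10.
\bibitem{SB} D.~S. Salopek and J.~R. Bond, \emph{Nonlinear evolution of long-wavelength metric fluctuations in inflationary models}, Phys. Rev. D 42 (1990) 3936.
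\bibitem{SS} M. Sasaki and E.~D. Stewart, \emph{A general analytic formula for the spectral index of the density perturbations produced during inflation}, Prog. Theor. Phys. 95 (1996) 71.
\bibitem{LMS} D.~H. Lyth, K.~A. Malik and M. Sasaki, \emph{A general proof of the conservation of the curvature perturbation}, JCAP 05 (2005) 004.
\bibitem{APT} D. Artigas, S. Pi and T. Tanaka, \emph{Extended $\delta N$ formalism: nonspatially flat separate-universe approach}, Phys. Rev. Lett. 134 (2025).
\bibitem{Ahmadi} S.~M. Ahmadi and N. Ahmadi, \emph{$\delta N$ formalism with gradient interactions}, arXiv:2602.00902.
\bibitem{LV1} D. Langlois and F. Vernizzi, \emph{Evolution of non-linear cosmological perturbations}, Phys. Rev. Lett. 95 (2005) 091303, astro-ph/0503416.
\bibitem{LV2} D. Langlois and F. Vernizzi, \emph{Conserved non-linear quantities in cosmology}, Phys. Rev. D 72 (2005) 103501, astro-ph/0509078.
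\bibitem{SWY} T. Suyama, Y. Watanabe and M. Yamaguchi, \emph{Fully non-linear equivalence of $\delta N$ and covariant formalisms}, arXiv:1201.3163.
\bibitem{Naruko} A. Naruko, \emph{A general proof of the equivalence between the $\delta N$ and covariant formalisms}, arXiv:1202.1516.
\bibitem{MPR} S. Matarrese, L. Pilo and R. Rollo, \emph{$\Delta N$ formalism and conserved currents in cosmology}, arXiv:1812.03844.
\bibitem{Hu} W. Hu, \emph{Not R kurvature: beating large-scale white noise}, arXiv:2608.09709, Appendix D.
\bibitem{DB} P.~K.~S. Dunsby and M. Bruni, \emph{Conserved quantities in perturbed inflationary universes}, gr-qc/9405008.
\bibitem{Zimdahl} W. Zimdahl, \emph{Cosmological perturbation theory and conserved quantities in the large-scale limit}, gr-qc/9707047.
\bibitem{DPS} L. Dai, E. Pajer and F. Schmidt, \emph{On separate universes}, arXiv:1504.00351.
\bibitem{AW} S.~C. Anco and G.~M. Webb, \emph{Hierarchies of new invariants and conserved integrals in inviscid fluid flow}, arXiv:1809.01544.
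\bibitem{Shev} A. Shevyakov, \emph{Local conservation laws, symmetries and Hamiltonian structure of three-dimensional incompressible Euler flow}, arXiv:2609.23772, Corollary 7.2.
\bibitem{FS} J.~L. Friedman and B.~F. Schutz, \emph{On the stability of relativistic systems}, Astrophys. J. 200 (1975) 204.
\bibitem{Coron} J.-M. Coron, \emph{On the controllability of 2-D incompressible perfect fluids}, J. Math. Pures Appl. 75 (1996) 155.
\bibitem{GH} O. Glass and T. Horsin, \emph{Prescribing the motion of a set of particles in a 3D perfect fluid}, arXiv:1108.5019.
\bibitem{AS} A.~A. Agrachev and A.~V. Sarychev, \emph{Solid controllability in fluid dynamics}, math/0701818.
\bibitem{Gourg} E. Gourgoulhon, \emph{An introduction to relativistic hydrodynamics}, gr-qc/0603009.
\bibitem{Katz} J. Katz, \emph{Relativistic potential vorticity}, Proc. R. Soc. Lond. A 391 (1984) 415.
\bibitem{LW} D.~H. Lyth and D. Wands, \emph{Conserved cosmological perturbations}, Phys. Rev. D 68 (2003) 103515, astro-ph/0306498.
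\bibitem{FH} W. Fulton and J. Harris, \emph{Representation Theory: A First Course}, Springer (1991).
\bibitem{MFB} V.~F. Mukhanov, H.~A. Feldman and R.~H. Brandenberger, \emph{Theory of cosmological perturbations}, Phys. Rept. 215 (1992) 203.
\bibitem{Wald} R.~M. Wald, \emph{General Relativity}, University of Chicago Press (1984).
\bibitem{Gurtin} M.~E. Gurtin, \emph{The linear theory of elasticity}, in Handbuch der Physik VIa/2, Springer (1972).
\end{thebibliography}

\end{document}
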